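\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\p{\partial}
\def\na{\nabla}
\def\La{\Lambda}
\def\Om{\Omega}
\def\om{\omega}
\def\ve{\varepsilon}
\def\jr{\langle r\rangle}

\begin{document}

\title[Inviscid MHD-Boussinesq with critical diffusion]{Global regularity for the axially symmetric inviscid MHD-Boussinesq system with critical diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D inviscid MHD-Boussinesq system with magnetic diffusion $\La^\alpha$ and thermal diffusion $\La^\beta$, where $\La=\sqrt{-\Delta}$. For $1\le\alpha,\beta<2$, we prove that axially symmetric solutions with swirl-free velocity and azimuthal magnetic field stay regular for all time. The critical case $\alpha=\beta=1$ is included, and the data are subject to no smallness, moment or support condition. In particular, the theorem of Hmidi, Keraani and Rousset on the planar Euler-Boussinesq system with critical diffusion extends to axially symmetric flows in three dimensions.
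\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the inviscid MHD-Boussinesq system in $\R^3$ with fractional diffusion:
\begin{equation}\label{MB}
\left\{
\begin{aligned}
&\p_tu+u\cdot\na u+\na p=h\cdot\na h+\rho e_3,\\
&\p_th+u\cdot\na h-h\cdot\na u+\La^\alpha h=0,\\
&\p_t\rho+u\cdot\na\rho+\La^\beta\rho=0,\\
&\na\cdot u=\na\cdot h=0.
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the pressure $p$, the magnetic field $h$ and the temperature fluctuation $\rho$, and $\La=\sqrt{-\Delta}$. The two diffusivities are set to $1$; other positive values only change the constants below. The system describes an ideal conducting fluid driven by the Lorentz force and by buoyancy. Each force costs one derivative in the vorticity equation, and the exponents $\alpha=\beta=1$ are critical in that the diffusion recovers exactly this derivative.

In the cylindrical coordinates $(r,\theta,z)$, we consider solutions of the form
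\begin{equation}\label{CLASS}
u=u^r(t,r,z)e_r+u^z(t,r,z)e_z,\qquad h=h^\theta(t,r,z)e_\theta,\qquad \rho=\rho(t,r,z).
\end{equation}
Set
\[
\om:=\p_zu^r-\p_ru^z,\qquad \Om:=\frac\om r,\qquad H:=\frac{h^\theta}r,\qquad U:=\frac{u^r}r .
\]
Then \eqref{MB} gives
\begin{equation}\label{RED}
\left\{
\begin{aligned}
&\p_t\Om+u\cdot\na\Om=-\p_zH^2-\frac{\p_r\rho}r,\\
&\p_t\om+u\cdot\na\om=u^r\Om-2h^\theta\p_zH-\p_r\rho,\\
&\p_th+u\cdot\na h+\La^\alpha h=Uh=u^rHe_\theta .
\end{aligned}\right.
\end{equation}
Our main result is the following.

\begin{theorem}\label{MAIN}
Let $1\le\alpha,\beta<2$ and let $m\ge3$ be an integer. Suppose that $(u_0,h_0,\rho_0)\in H^m(\R^3)$ has the form \eqref{CLASS} and that $\na\cdot u_0=0$. Then \eqref{MB} has a unique global solution $(u,h,\rho)\in C([0,\infty);H^m(\R^3))$ with this initial value, and the solution has the form \eqref{CLASS}.
\end{theorem}

Taking $h\equiv0$ gives global regularity for the axially symmetric Euler-Boussinesq system with critical diffusion. Taking $\rho\equiv0$ gives it for the inviscid MHD system with critical resistivity.

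When $h\equiv\rho\equiv0$, the quantity $\Om$ is transported, and global regularity goes back to Ukhovskii and Yudovich \cite{UY}. For viscous fluids in the class \eqref{CLASS}, no diffusion of $h$ or $\rho$ is needed. See Abidi, Hmidi and Keraani \cite{AHK} and Hmidi and Rousset \cite{HR1} for the Boussinesq system, Lei \cite{Lei} for the MHD system, and Pan \cite{Pan} for the coupled one. Li and Pan \cite{LP} treated viscous flows with swirl under a Prodi-Serrin condition on $u^\theta$.

For inviscid fluids the diffusion matters: blow-up from smooth data has been announced for the planar Boussinesq system without it, see \cite{BU} and the references there. In the plane, global regularity was proved by Chae \cite{Chae} for $\beta=2$, by Hmidi and Zerguine \cite{HZ} for $\beta>1$, and by Hmidi, Keraani and Rousset \cite{HKR} for $\beta=1$.

In three dimensions, the closest results require the full Laplacian. Hmidi and Rousset \cite{HR2} treated $h\equiv0$, $\beta=2$ under a moment condition on $\rho_0$, and Hassainia \cite{Ha} treated $\rho\equiv0$, $\alpha=2$. We know of no earlier global result for large inviscid flows of the form \eqref{CLASS} with an exponent below $2$. The planar arguments do not carry over, because the forcing must vanish fast enough at the axis. Indeed, even unforced Euler flows can blow up when $\om$ vanishes there too slowly \cite{El}. Theorem \ref{MAIN} lowers both exponents to the planar critical value. We prove nothing for exponents below $1$.

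Throughout, $\|\cdot\|_p$ is the norm of $L^p(\R^3)$, $[\,\cdot\,]_\sigma$ is the $C^\sigma$ seminorm, $\langle y\rangle=(1+|y|^2)^{1/2}$, and $\delta_yf(x)=f(x-y)-f(x)$. On $\R^d$ we write $f=\sum_{j\ge-1}f_j$ for a Littlewood-Paley decomposition with radial symbols. For $j\ge0$, the block $f_j=\Delta_jf=\phi_j*f$ has spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. We also put $\Phi_j(y)=2^{jd}\langle2^jy\rangle^{-20}$.

The proof takes its basic variables from the reformulation used in \cite{LP}, which originates in \cite{HR1,Lei}. There one works with $\Om$ and $H$, whose equations have no stretching term. The singular term $\p_r\rho/r$ is removed by passing to an unknown $\Om-\mathcal L\rho$, at the price of a commutator with no derivative on $\rho$. For $\beta=1$ the corresponding operator is $\mathcal L=r^{-1}\p_r\La^{-1}$. It has order one, so the conserved norms of $\rho$ no longer control $\mathcal L\rho$. We estimate $\p_r\rho/r$ directly, one dyadic block at a time. Like $\mathcal L\rho_j$, its $j$-th block is controlled through $\rho_j/r_j$, where $r_j\simeq r+2^{-j}$, and this quantity is in turn bounded by a commutator.

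Two obstacles remain. First, the commutator contains $U/r_j$, and $U$ does not vanish on the axis. We show that in $L^2$ this costs only a logarithm, and that the resulting $L^2$ bound makes the same term sublinear in $L^3$. Second, the Lorentz force has a coefficient that grows with $r$. This costs another logarithm, through $\|h\|_\infty$, so $\na H$ has to be estimated with no loss. The two logarithms are added and never multiplied, which allows the estimates to close on time intervals of a fixed length.

Section 2 collects the lemmas on the fractional Laplacian and on the velocity. Theorem \ref{MAIN} is proved in Section 3.

\section{Preliminaries}
All functions and fields in this section are smooth, with enough decay for the integrations by parts. This holds for the $H^\infty$ solutions of Section 3.

We often regard a function of $(r,z)$ as a function on $\R^5=\R^4\times\R$, with $r$ the length of the first component. Then $\pi\|f\|_p^p=\int_{\R^5}|f|^pr^{-2}dx$, and we use this formula to define $\|f\|_p$ for every function on $\R^5$. We begin with three classical facts.

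\begin{lemma}\label{L5}
{\rm(i)} If $f=f(r,z)$ and $m(D)$ is a radial Fourier multiplier, then $m(D)(x_kf)=x_k\,m(D)f$ for $k=1,2$. Here $m(D)$ acts on $\R^3$ on the left and on $\R^5$ on the right.

{\rm(ii)} The Hardy-Littlewood maximal operator $\mathcal M$ of $\R^5$ is bounded for $\|\cdot\|_p$, $1<p<\infty$.

{\rm(iii)} If $f^j$, $j\ge0$, are functions on $\R^5$ with spectra in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$, then $\|\sum f^j\|_2^2\le C\sum\|f^j\|_2^2$.
\end{lemma}

Part (i) is Bochner's relation \cite[Chapter IV]{SW}. Parts (ii) and (iii) hold because $r^{-2}$ is an $A_1$ weight on $\R^5$, see \cite{Mu,Ku}. By (i), $H\in H^\infty(\R^5)$ when $h\in H^\infty(\R^3)$, and
\begin{equation}\label{EH}
\p_tH+b\cdot\na H+\La^\alpha H=0\quad\text{on }\R^5 .
\end{equation}
Here $b$ is the field on $\R^5$ with radial component $u^r$ and vertical component $u^z$. Also by (i), $\p_r\rho_j/r$ is the $j$-th block of $\p_r\rho/r$ on $\R^5$. Differentiating in Cartesian coordinates at a point with $x_2=0$ gives
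\begin{equation}\label{PW}
|U|+|\na b|\le C|\na u|,\quad |H|\le|\na h|,\quad |\na H|\le|\na^2h|,\quad |\Om|\le C|\na^2u| .
\end{equation}

Next, for $1\le\gamma<2$, recall from \cite{CC} that $\La^\gamma\Psi(f)\le\Psi'(f)\La^\gamma f$ for convex $\Psi$, also when $f$ is vector valued, and that
\[
2f\cdot\La^\gamma f=\La^\gamma|f|^2+D_\gamma f,\qquad D_\gamma f:=c_{d,\gamma}\int_{\R^d}\frac{|\delta_yf|^2}{|y|^{d+\gamma}}dy .
\]
The second bound below is due to Constantin and Vicol \cite{CV}. The first is a pointwise form of the frequency localized maximum principle of \cite{WZ}.

\begin{lemma}\label{LD}
For $j\ge0$, we have $D_\gamma f_j\ge c2^{j\gamma}f_j^2$ and $D_\gamma(\na f)\ge c\|f\|_\infty^{-\gamma}|\na f|^{2+\gamma}$.
\end{lemma}
\begin{proof}
Take a Schwartz function $\chi$ with $\int\chi=1$ and spectrum in $\{|\xi|<1/2\}$, and let $\chi_R=R^{-d}\chi(\cdot/R)$. The Cauchy-Schwarz inequality gives $|g-\chi_R*g|\le CR^{\gamma/2}(D_\gamma g)^{1/2}$. For $g=f_j$ and $R=2^{-j}$ we have $\chi_R*g=0$. For $g=\na f$ we have $|\chi_R*g|\le C\|f\|_\infty/R$, and we take $R=2C\|f\|_\infty/|\na f(x)|$.
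\end{proof}

The commutator in the next lemma is written in terms of increments, as in \cite{CET}.

\begin{lemma}\label{LC}
Suppose that $\p_tf+v\cdot\na f+\La^\gamma f=g$ on $[t_0,t_1]\times\R^d$. For $j\ge0$, the commutator $R_j:=v\cdot\na f_j-\Delta_j(v\cdot\na f)$ is given by
\begin{equation}\label{COM}
R_j(x)=\int\big[\phi_j(y)(\na\cdot v)(x-y)-\na\phi_j(y)\cdot\delta_yv(x)\big]\delta_yf(x)\,dy ,
\end{equation}
and for $p=2,3$,
\begin{equation}\label{BLK}
\big(\p_t+v\cdot\na+\La^\gamma+c2^{j\gamma}\big)|f_j|^p\le p|f_j|^{p-1}|g_j+R_j| .
\end{equation}
If $\na\cdot v=0$, then moreover
\begin{equation}\label{BLKI}
\|f_j(t)\|_\infty\le\|f_j(t_0)\|_\infty+C2^{-j}\sup_{[t_0,t]}\big(\|g_j\|_\infty+2^{-j/12}[v]_{1/3}[f]_{3/4}\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $(\na f)(x-y)=-\na_y\delta_yf(x)$ and integrate by parts to get \eqref{COM}. The block $f_j$ solves the same equation as $f$, with right side $g_j+R_j$. So Lemma \ref{LD} gives \eqref{BLK} for $p=2$, and the convexity of $s^{3/2}$ gives it for $p=3$. Finally, \eqref{BLKI} follows from \eqref{BLK}, \eqref{COM} and the maximum principle.
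\end{proof}

We shall integrate such inequalities against the following weights.

\begin{lemma}\label{LW}
Let $1\le\gamma<2$ and $0\le a\le3$. Then $|\La^\gamma\jr^{-a}|\le C\jr^{-a}$ on $\R^3$, and $\La^\gamma(r^{-2}\jr^{-a})\ge-Cr^{-2}\jr^{-a}$ on $\R^5$.
\end{lemma}
\begin{proof}
The weights do not depend on $z$, so we may compute on $\R^k$ with $k=2$ and $k=4$. Call the weight $w$. In the second case, assume first that $|x|\ge2$. The jumps $|y|\le1$ contribute $O(w(x))$ by Taylor's formula. So do the jumps $|y|>1$ with $|x-y|\ge|x|/2$, since then $w(x-y)\le Cw(x)$. The remaining jumps contribute at most
\[
C\langle x\rangle^{-k-1}\int_{|y|<|x|/2}w\,dy\le Cw(x),
\]
because $w$ is locally integrable and decays like a power of order at most $k+1$.

For $k=4$ and $|x|<2$, note that $r^{-2}-w$ is smooth and bounded with bounded derivatives. Also $\La^\gamma r^{-2}=c_\gamma r^{-2-\gamma}$ with $c_\gamma>0$. Hence $\La^\gamma w\ge-C\ge-Cw$ there.
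\end{proof}

Since $\na\cdot u=0$ and $|u\cdot\na\jr|\le|U|\jr$, Lemma \ref{LW} implies that every $g=g(r,z)\ge0$ on $\R^5$ satisfies
\begin{equation}\label{W5}
\int_{\R^5}r^{-2}\jr^{-a}\,(b\cdot\na+\La^\alpha)g\,dx\ge-\int_{\R^5}r^{-2}\jr^{-a}\,(C+a|U|)\,g\,dx .
\end{equation}
On $\R^3$ we use the weights
\[
r_j:=(r^2+\kappa^24^{-j})^{1/2},\qquad j\ge0 .
\]
By scaling, $|\La^\beta r_j^{-a}|\le C\kappa^{-\beta}2^{j\beta}r_j^{-a}$. We fix $\kappa\ge1$, depending only on $\beta$, so that $C\kappa^{-\beta}\le c/2$, where $c$ is the constant in \eqref{BLK}. Note that
\begin{equation}\label{MOD}
r_j(x-y)\le r_j(x)(1+2^j|y|).
\end{equation}
In particular, $\|(\Phi_j*|f|)/r_j\|_p\le C\|f/r_j\|_p$.

We turn to the velocity. The bound
\begin{equation}\label{CZ}
\|\na U\|_p\le C_p\|\Om\|_p,\qquad 1<p<\infty,
\end{equation}
can be found in \cite{Lei,MZ}; see also \cite[Section 2]{LP}. We also need the Sobolev-Hardy inequality $\|r^{-1/2}f\|_3\le C\|\na f\|_2$ of \cite{BT}.

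\begin{lemma}\label{LU}
Let $u$ be divergence free and of the form \eqref{CLASS}. Then
\begin{equation}\label{GU}
|\na u|\le C\big(|U|+r|\na U|+r|\Om|\big),
\end{equation}
and for $j\ge0$,
\begin{align}
\|\na u/r_j\|_2&\le C\sqrt{j+1}\,\|\Om\|_2+C\|u\|_2,\label{U2}\\
\|\na u/r_j\|_3&\le C\|\Om\|_3+C2^{j/2}\|\Om\|_2,\label{U3}\\
[u]_{1/3}&\le C\big(\|\Om\|_2+\|\Om\|_3+\|\om\|_3\big).\label{UH}
\end{align}
\end{lemma}
\begin{proof}
Inequality \eqref{GU} follows from
\[
\p_ru^r=U+r\p_rU,\quad \p_zu^r=r\p_zU,\quad \p_ru^z=r\p_zU-r\Om,\quad \p_zu^z=-2U-r\p_rU .
\]
To prove \eqref{U2}, let $n(r)=\int_\R U^2dz$. Multiply the identity $(\p_r^2+\frac3r\p_r+\p_z^2)U=\p_z\Om$ by $U$, and integrate over $\{r>s\}$ against $r\,drdz$. This gives
\[
\frac s2n'(s)+n(s)=\iint_{r>s}\big(\Om\,\p_zU-|\na U|^2\big)r\,drdz\le\frac1{8\pi}\|\Om\|_2^2 .
\]
The left side equals $(s^2n)'/(2s)$, so $n\le\|\Om\|_2^2/(8\pi)$ everywhere. Hence
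\[
\|U/r_j\|_2^2\le2\pi\int_0^1\frac{n(r)\,r}{r_j^2}dr+\|u\|_2^2\le C(j+1)\|\Om\|_2^2+\|u\|_2^2 ,
\]
and \eqref{U2} follows from \eqref{GU} and \eqref{CZ}. Likewise, \eqref{U3} follows from
\[
\|U/r_j\|_3\le2^{j/2}\|r^{-1/2}U\|_3\le C2^{j/2}\|\Om\|_2 .
\]

Finally, use \eqref{GU} for $r<1$ and $\|\na u\|_3\le C\|\om\|_3$ for $r>1$. This bounds $\|r^{-1/3}\na u\|_3$ by the right side of \eqref{UH}. Morrey's inequality in the half plane $\{r>0\}$ then bounds the $C^{1/3}$ seminorms of $u^r$ and $u^z$. Since $u^r$ vanishes on the axis, the same bound holds for $u^re_r$.
\end{proof}

Lastly, away from the axis one has the planar Sobolev inequality.

\begin{lemma}\label{LS}
If $f=f(r,z)$ vanishes for $r\le1$, then $\|f\|_4\le C\|f\|_{H^{1/2}(\R^3)}$.
\end{lemma}
\begin{proof}
Let $\zeta(r)$ be smooth, equal to $0$ for $r\le1/2$ and to $1$ for $r\ge1$. Map a function on $\R^3$ to $\zeta r^{1/2}$ times its mean in $\theta$. This map is bounded from $H^k(\R^3)$ to $H^k(\R^2)$ for $k=0,1$. By interpolation, it is bounded from $H^{1/2}(\R^3)$ to $H^{1/2}(\R^2)\subset L^4(\R^2)$.
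\end{proof}

\section{Proof of Theorem \ref{MAIN}}
The usual energy method gives a unique local solution in $C([0,T_*);H^m)$, which continues as long as its $H^3$ norm stays bounded. By uniqueness it has the form \eqref{CLASS}. Indeed, this form expresses invariance under the rotations about the axis, and under the reflections in planes through the axis combined with $h\mapsto-h$.

Until the end of the proof we assume that the data belong to $H^\infty$. We fix $T>0$ and consider times $t\le T$ with $t<T_*$. The constants $C$ and $c$ depend only on $\alpha$, $\beta$, $T$ and an upper bound for $\|(u_0,h_0,\rho_0)\|_{H^3}$.

\begin{lemma}[Basic estimates]\label{LE}
We have
\[
\|(u,h)(t)\|_2+\|\rho(t)\|_2+\|\rho(t)\|_\infty+\|H(t)\|_2+\|H(t)\|_\infty\le C .
\]
\end{lemma}
\begin{proof}
The energy inequality controls $u$, $h$ and $\rho$ in $L^2$. The maximum principle controls $\|\rho\|_\infty$ and, through \eqref{EH}, $\|H\|_\infty$. For $\|H\|_2$, use $(\p_t+b\cdot\na+\La^\alpha)H^2\le0$ and \eqref{W5} with $a=0$.
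\end{proof}

Now fix an interval $I=[t_0,t_1]$ of such times, of length at most $\tau\le1$. The number $\tau$ will be chosen in Section \ref{S3}. Set
\[
A:=2+\|(u,h,\rho)(t_0)\|_{H^3},\qquad Y:=A+\sup_I\big(\|\Om\|_2+\|\Om\|_3+\|\om\|_3\big),
\]
\[
N:=\lceil16\log_2Y\rceil,\qquad B:=A+N .
\]
The letter $Q$ stands for any quantity bounded by
\[
e^{CA}N^Ce^{CN\tau},
\]
where $C$ does not depend on $I$, $\tau$, $A$ or $N$. Sums, products and fixed powers of such quantities are again of this type. Our goal is to prove that $Y\le Q$.

For a function $X(t)\ge0$, write $\overline X(t)=\sup_{[t_0,t]}X$. We shall use the following form of Gronwall's inequality. If $p\in\{2,3\}$, $X(t_0)\le Q$, and
\begin{equation}\label{GR}
X'\le CB(\overline X+g)+Q,\qquad\int_{t_0}^tg^p\,ds\le Q+C\int_{t_0}^t\overline X^{\,p}ds\quad\text{on }I,
\end{equation}
then $X\le Q$ on $I$. Indeed, $(X^p)'\le CB(\overline X^{\,p}+g^p)+Q$ by Young's inequality. Hence $\overline X^{\,p}(t)\le Q+CB\int_{t_0}^t\overline X^{\,p}ds$, and $e^{CB\tau}\le Q$.

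\subsection{H\"older estimates of $\rho$ and $h$}
By \eqref{UH} and interpolation with $\|u\|_2$,
\begin{equation}\label{UI}
[u]_{1/3}\le CY,\qquad\|u\|_\infty\le C[u]_{1/3}^{9/11}\le CY .
\end{equation}
The source $u^rHe_\theta$ in the equation of $h$ is therefore bounded by $CY$, and so is $h$.

Let $f$ be $\rho$ or a Cartesian component of $h$. By \eqref{BLKI},
\[
2^{3j/4}\|f_j(t)\|_\infty\le CY+C2^{-j/3}Y\sup_I[f]_{3/4}.
\]
We use this when $2^{j/3}$ exceeds a large multiple of $Y$. For the other $j$, the left side is at most $CY^{9/4}\|f\|_\infty$. Since $[f]_{3/4}\le C\sup_j2^{3j/4}\|f_j\|_\infty$, the last term can be absorbed, and we obtain
\begin{equation}\label{HOL}
\sup_I\big([\rho]_{3/4}+[h]_{3/4}\big)\le CY^4\le C2^{N/4}.
\end{equation}
Put $\ve_j:=\min\{1,2^{(N-3j)/4}\}$. Then on $I$, for $j\ge0$,
\begin{equation}\label{OSC}
\|\delta_y\rho\|_\infty\le C\ve_j\langle2^jy\rangle,\qquad\|\rho_j\|_\infty\le C\ve_j .
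\end{equation}

\subsection{$L^\infty_TL^\infty$ estimate of $h$}
The polynomial bound for $h$ can be improved to a logarithmic one.

\begin{lemma}\label{LH}
On $I$ we have $\|\jr H\|_\infty\le CB$.
\end{lemma}
\begin{proof}
Let $k=1+\|H_0\|_\infty+\|h(t_0)\|_\infty$, $g=(|h|-k)_+$ and $f=g^N$. The function $g$ vanishes at time $t_0$. It also vanishes for $r\le1$, because $|h|\le r\|H_0\|_\infty$. The set $\{g>0\}$ has measure at most $\|h\|_2^2\le C$.

Since $f$ is a convex function of $h$, the third equation of \eqref{RED} gives
\[
(\p_t+u\cdot\na+\La^\alpha)f\le CNg^{N-1}|u| .
\]
Multiplying by $f$ and using H\"older's inequality, we find
\[
\frac12\frac d{dt}\|f\|_2^2+\|\La^{\alpha/2}f\|_2^2\le CN\|u\|_2\|g^{2N-1}\|_2\le CN\|g\|_{4N}^{2N-1}.
\]
Lemma \ref{LS} gives $c\|g\|_{4N}^{2N}=c\|f\|_4^2\le\|f\|_2^2+\|\La^{\alpha/2}f\|_2^2$. Also $CNs^{2N-1}\le cs^{2N}+(C'N)^{2N}$ for $s\ge0$. Therefore
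\[
\frac d{dt}\|f\|_2^2\le2\|f\|_2^2+2(C'N)^{2N},
\]
and so $\|g\|_{2N}\le CN$ on $I$.

Suppose that $g(t,x)\ge1$. By \eqref{HOL}, $g(t,\cdot)\ge g(t,x)/2$ on a ball of volume $cY^{-16}$. Hence $g(t,x)\le CY^{8/N}\|g\|_{2N}\le CN$. Thus $r|H|=|h|\le CB$, and the lemma follows.
\end{proof}

\subsection{Weighted $L^p_TL^p$ estimates of $\na H$}
Lemma \ref{LH} has already used one factor $N$, so the next estimate must be free of it.

\begin{lemma}\label{LGH}
Let $(p,a)$ be one of $(2,1)$, $(3,1)$, $(3,0)$, $(\frac{10}3,0)$. For $t\in I$,
\begin{equation}\label{GH}
\int_{t_0}^t\|\jr^{-a}\na H\|_p^p\,ds\le CA^p+C\int_{t_0}^t\|\jr^{-a}\na u\|_p^p\,ds .
\end{equation}
\end{lemma}
\begin{proof}
We work on $\R^5$.

\smallskip\noindent\textbf{Case I: $p\ge3$.} Differentiate \eqref{EH} and use Lemma \ref{LD}, together with $s^{2+\alpha}\ge s^3-s^2$. This gives
\[
(\p_t+b\cdot\na+\La^\alpha)|\na H|^2+c|\na H|^3\le C(1+|\na u|)|\na H|^2 .
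\]
By convexity, $v=|\na H|^{p-1}$ satisfies
\[
(\p_t+b\cdot\na+\La^\alpha)v+c|\na H|^p\le C(1+|\na u|)v .
\]
We integrate against $r^{-2}\jr^{-ap}$. This is allowed by \eqref{W5}, since $ap\le3$. We then use $C|\na u|v\le\frac c2|\na H|^p+C|\na u|^p$. By \eqref{PW}, $\|v(t_0)\|_1\le CA^{p-1}$, and Gronwall's inequality yields \eqref{GH}.

\smallskip\noindent\textbf{Case II: $p=2$.} Let $\eta=\jr^{-1}$, and define
\[
\mathcal M^*f(x):=\sup_{\lambda\ge1}\lambda^5\int\langle\lambda y\rangle^{-10}|f(x-y)|\,dy .
\]
Then $\eta^s\mathcal M^*f\le C\mathcal M(\eta^sf)$ for $0\le s\le2$. Set
\[
M:=\big(\mathcal M^*|\na b|^{3/2}\big)^{2/3},\qquad G:=\mathcal M^*|\na H|,\qquad m_j:=\min\{1,2^{-j}G\}.
\]
By Lemma \ref{L5}(ii), with the exponents $4/3$ and $2$,
\begin{equation}\label{MG}
\|\eta M\|_2\le C\|\eta\na u\|_2,\qquad\|\eta G\|_2\le C\|\eta\na H\|_2 .
\end{equation}

Let $R_j$ be the commutator \eqref{COM} with $v=b$ and $f=H$. Since $H$ is bounded, $\int\Phi_j(|\delta_yH|+|\delta_yH|^3)dy\le Cm_j$. Hence $|H_j|\le Cm_j$ for $j\ge0$. H\"older's inequality in \eqref{COM}, with the exponents $3/2$ and $3$, gives $|R_j|\le CMm_j^{1/3}$. Also $|U|\le|\na b|\le CM$. Splitting the sum at $2^j\simeq G$, in the manner of Hedberg \cite{He}, we get the pointwise bound
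\begin{equation}\label{HED}
\sum_{j\ge0}2^j|H_j|\big(|R_j|+|UH_j|\big)\le CM\sum_{j\ge0}2^jm_j^{4/3}\le CMG .
\end{equation}

Let $E=\sum_{j\ge0}2^j\|\eta H_j\|_2^2$. The bound on $H_j$ and \eqref{PW} give $E(t_0)\le CA^2$. We integrate \eqref{BLK} against $2^jr^{-2}\eta^2$, use \eqref{W5}, and sum over $j$. By \eqref{MG} and \eqref{HED},
\begin{equation}\label{EE}
E'+c\sum_{j\ge0}4^j\|\eta H_j\|_2^2\le CE+C\|\eta\na u\|_2\|\eta\na H\|_2 .
\end{equation}

It remains to bound the dissipation from below. Let $\tilde\eta=\chi*\eta$, where $\chi\ge0$ is a nonzero Schwartz function with spectrum in $\{|\xi|\le1/4\}$. Then $\tilde\eta\simeq\eta$, and Lemma \ref{L5}(iii) applies to the functions $\tilde\eta\na H_j$. Since $|\na H_j|\le C2^j\mathcal M^*H_j$ and $\|\na H_{-1}\|_2\le C\|H\|_2$, we get
\[
\|\eta\na H\|_2^2\le C+C\sum_{j\ge0}4^j\|\eta H_j\|_2^2 .
\]
Now \eqref{EE} and the inequalities of Young and Gronwall give \eqref{GH}.
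\end{proof}

By Lemma \ref{LH}, the magnetic source terms in \eqref{RED} satisfy
\begin{equation}\label{LOR}
|\p_zH^2|\le CB\,\jr^{-1}|\na H|,\qquad|h^\theta\p_zH|\le CB|\na H| .
\end{equation}

\subsection{Weighted estimates of the blocks of $\rho$}
We return to $\R^3$. For an axially symmetric $f$, the quotient $\p_rf/r$ is the $e_\theta\otimes e_\theta$ entry of $\na^2f$. Hence
\[
|\p_r\rho_j|/r\le\min\{|\na\rho_j|/r,\,|\na^2\rho_j|\}\le C2^jr_j^{-1}\,\Phi_j*|\rho_j| .
\]
By \eqref{MOD}, it follows that
\begin{equation}\label{QJ}
\|\p_r\rho_j/r\|_p\le C2^j\|\rho_j/r_j\|_p,\qquad j\ge0,\quad2\le p\le\infty .
\end{equation}
The block $j=-1$ is harmless, since all its derivatives are bounded by $C$ in $L^2\cap L^\infty$.

Now let $R_j$ be the commutator \eqref{COM} with $v=u$ and $f=\rho$, and set $S_j:=|R_j|+|U\rho_j|$. Since $\rho_j=\int\phi_j\,\delta_y\rho\,dy$,
\begin{equation}\label{SJ}
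S_j(x)\le C\int\Phi_j(y)\Big(|\na u(x)|+\int_0^1|\na u(x-\sigma y)|\,d\sigma\Big)|\delta_y\rho(x)|\,dy .
\end{equation}

\begin{lemma}\label{LR}
Let $p\in\{2,3\}$, $a\in\{0,1\}$ and $j\ge0$. On $I$,
\begin{align}
2^j\|\rho_j(t)/r_j^a\|_p&\le CA2^{-j/2}+C\sup_{[t_0,t]}\|S_j/r_j^a\|_p,\label{R1}\\
\|S_j/r_j^a\|_p&\le C\ve_j\|\na u/r_j^a\|_p .\label{R2}
\end{align}
\end{lemma}
\begin{proof}
Integrate \eqref{BLK} against $r_j^{-ap}$. By the choice of $\kappa$, the term $\La^\beta|\rho_j|^p$ costs at most half of the damping. The transport term is handled with $|u\cdot\na r_j|\le|U|r_j$. We obtain
\[
\frac d{dt}\|\rho_j/r_j^a\|_p+c2^j\|\rho_j/r_j^a\|_p\le C\|S_j/r_j^a\|_p .
\]
By Bernstein's inequality, $2^j\|\rho_j(t_0)/r_j^a\|_p\le4^j\|\rho_j(t_0)\|_p\le CA2^{-j/2}$. This proves \eqref{R1}. Estimate \eqref{R2} follows from \eqref{SJ}, \eqref{OSC}, \eqref{MOD} and Minkowski's inequality.
\end{proof}

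\subsection{$L^\infty_TL^2$ estimate of $\Om$}
Let $X_2=1+\|\Om\|_2$. Lemma \ref{LR} and \eqref{U2} give
\begin{equation}\label{AJ}
2^j\|\rho_j/r_j\|_2\le CA2^{-j/2}+C\ve_j\sqrt{j+1}\;\overline X_2 .
\end{equation}
Note that $\sum_j\ve_j^2(j+1)\le CN^2$. We apply Lemma \ref{L5}(iii) to the blocks $\p_r\rho_j/r$ and use \eqref{QJ}. The result is
\[
\|\p_r\rho/r\|_2\le CA+CN\overline X_2 .
\]
Thus the first equation of \eqref{RED} and \eqref{LOR} yield
\[
X_2'\le CB\big(\overline X_2+\|\jr^{-1}\na H\|_2\big).
\]
Since $r_0\simeq\jr$, Lemma \ref{LGH} and \eqref{U2} with $j=0$ supply the second condition in \eqref{GR}. Also $X_2(t_0)\le CA$ by \eqref{PW}. We conclude that
\begin{equation}\label{O2}
\sup_I\|\Om\|_2\le Q .
\end{equation}

\subsection{$L^\infty_TL^3$ estimates of $\Om$ and $\om$}\label{S3}
Used together with \eqref{U3}, estimate \eqref{R2} loses a factor $2^{j/2}$. For $j\le N$ this is too much. We replace it by a bound which uses the regularity of $\rho$ near the axis contained in \eqref{AJ}.

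\begin{lemma}\label{LAX}
On $I$, for all $j\ge0$, we have $\|S_j/r_j\|_3\le C\|\Om\|_3+Q$.
\end{lemma}
\begin{proof}
For $k\ge0$, let $b_k=\|\rho_k/r_k\|_4$. By \eqref{OSC}, \eqref{AJ} and \eqref{O2},
\[
b_k^2\le\|\rho_k/r_k\|_\infty\|\rho_k/r_k\|_2\le Q\,\ve_k\sqrt{k+1},\qquad\text{so}\qquad\sum_{k\ge0}b_k\le Q .
\]
If $k\ge j$, then $r_j\ge r_k$, and \eqref{MOD} gives $\|\delta_y\rho_k/r_j\|_4\le C\langle2^jy\rangle b_k$. If $0\le k<j$, then $r_k\le2^{j-k}r_j$, and
\[
\|\delta_y\rho_k/r_j\|_4\le C|y|\langle2^jy\rangle\,2^{j-k}\|\na\rho_k/r_k\|_4\le C\langle2^jy\rangle^2b_k .
\]
The block $k=-1$ contributes at most $C2^j|y|$. Summing over $k$, we get
\begin{equation}\label{D4}
\|\delta_y\rho/r_j\|_4\le Q\langle2^jy\rangle^2 .
\end{equation}

Insert \eqref{GU} in \eqref{SJ}. For the part $r(|\na U|+|\Om|)$, use $|\delta_y\rho|\le C$, \eqref{MOD} and \eqref{CZ}. For the part $|U|$, use \eqref{D4} and H\"older's inequality. This gives
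\[
\|S_j/r_j\|_3\le C\|\Om\|_3+Q\|U\|_{12}.
\]
Finally, by the Sobolev inequality, \eqref{CZ} and \eqref{O2},
\[
\|U\|_{12}\le C\|\Om\|_{12/5}\le C\|\Om\|_2^{1/2}\|\Om\|_3^{1/2}\le Q\|\Om\|_3^{1/2},
\]
and Young's inequality completes the proof.
\end{proof}

Let $X_3=\|\Om\|_3$. For $j>N$, we have $\ve_j2^{j/2}=2^{(N-j)/4}$. So \eqref{R2}, \eqref{U3} and \eqref{O2} give
\begin{equation}\label{TAIL}
\|S_j/r_j\|_3\le C2^{(N-j)/4}(X_3+Q),\qquad j>N .
\end{equation}
For $j\le N$ we use Lemma \ref{LAX}. Summing \eqref{QJ} and \eqref{R1} over $j$, we obtain $\|\p_r\rho/r\|_3\le CN\overline X_3+Q$. Therefore
\[
X_3'\le CB\big(\overline X_3+\|\jr^{-1}\na H\|_3\big)+Q .
\]
The second condition in \eqref{GR} follows from Lemma \ref{LGH}, \eqref{U3} with $j=0$, and \eqref{O2}. Hence
\begin{equation}\label{O3}
\sup_I\|\Om\|_3\le Q .
\end{equation}

Next let $Z=\|\om\|_3$, so that $\|\na u\|_3\le CZ$. Lemma \ref{LR} with $a=0$ gives
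\begin{equation}\label{GR3}
\|\na\rho\|_3\le C+C\sum_{j\ge0}2^j\|\rho_j\|_3\le CA+CN\overline Z .
\end{equation}
By \eqref{UH}, \eqref{UI}, \eqref{O2} and \eqref{O3},
\[
\|u^r\Om\|_3\le Q(Z+Q)^{9/11}\le Z+Q .
\]
The second equation of \eqref{RED} and \eqref{LOR} now yield $Z'\le CB(\overline Z+\|\na H\|_3)+Q$. Lemma \ref{LGH} with $(p,a)=(3,0)$ allows us to apply \eqref{GR} once more, and $\sup_IZ\le Q$.

We have proved that
\[
Y\le e^{CA}N^Ce^{CN\tau},\qquad N\le17\log_2Y,
\]
with $C$ independent of $I$, $\tau$ and $A$. Now fix $\tau$, in terms of this $C$ only, so small that $e^{CN\tau}\le Y^{1/2}$. Then $Y^{1/2}\le e^{CA}(17\log_2Y)^C$. Since $Y$ is finite, it follows that
\begin{equation}\label{YK}
Y\le K .
\end{equation}
Here and below, $K$ denotes constants which depend only on $A$ and on the quantities that determine $C$.

\subsection{Higher order norms and end of the proof}
By \eqref{YK}, the quantities $N$, $B$, $Q$, $\|u\|_\infty$, $[u]_{1/3}$, $[\rho]_{3/4}$ and $[h]_{3/4}$ are all bounded by $K$ on $I$. So \eqref{BLKI} gives $\|\rho_j\|_\infty\le K2^{-13j/12}$. Together with \eqref{GR3}, this shows that $\|\na\rho\|_3+\|\na\rho\|_\infty\le K$.

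From \eqref{QJ}, \eqref{R1}, \eqref{TAIL} and Lemma \ref{LAX} we then have
\[
\|\p_r\rho_j/r\|_3\le K2^{-j/4},\qquad\|\p_r\rho_j/r\|_\infty\le K2^j .
\]
Interpolation gives $\|\p_r\rho_j/r\|_{10/3}\le K2^{-j/8}$, and hence $\|\p_r\rho/r\|_{10/3}\le K$. By \eqref{RED} and \eqref{LOR}, the sum $X=\|\Om\|_{10/3}+\|\om\|_{10/3}$ satisfies
\[
X'\le K\big(1+X+\|\na H\|_{10/3}\big).
\]
Lemma \ref{LGH} with $(p,a)=(\frac{10}3,0)$ and Gronwall's inequality show that $X\le K$.

By \eqref{CZ} and Morrey's inequality, $U$ is now bounded by $K$ in $C^{1/10}$, and so is $Uh$. Applying \eqref{BLKI} to the third equation of \eqref{RED}, we get $\|h_j\|_\infty\le K2^{-13j/12}$. Thus $\|\na h\|_\infty\le K$. The second equation of \eqref{RED} can be written as
\[
\p_t\om+u\cdot\na\om=U\om-2H\p_zh^\theta-\p_r\rho ,
\]
so that $\|\om\|_\infty\le K$ as well.

The Kato-Ponce commutator estimate \cite{KP} gives
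\[
\frac d{dt}\|(u,h,\rho)\|_{H^3}^2\le C\big(1+\|\na(u,h,\rho)\|_\infty\big)\|(u,h,\rho)\|_{H^3}^2 .
\]
The logarithmic inequality of Beale, Kato and Majda \cite{BKM} gives $\|\na u\|_\infty\le K\log(e+\|u\|_{H^3})$. By Gronwall's inequality,
\[
\sup_I\|(u,h,\rho)\|_{H^3}\le K .
\]

The length $\tau$ does not depend on $A$. Hence at most $\lceil T/\tau\rceil$ applications of this estimate bound the $H^3$ norm on $[0,T]\cap[0,T_*)$. The bound depends only on $\alpha$, $\beta$, $T$ and an upper bound for the $H^3$ norm of the data. Since $T$ is arbitrary, solutions with $H^\infty$ data are global.

Finally, let the data belong only to $H^m$. Convolution with a radial mollifier preserves \eqref{CLASS} and does not increase the $H^3$ norm. The corresponding global solutions are therefore uniformly bounded in $L^\infty(0,T;H^3)$. By the $L^2$ estimate for the difference of two solutions, they converge to the local solution on $[0,T]\cap[0,T_*)$, which then obeys the same bound. Hence $T_*=\infty$, and Theorem \ref{MAIN} is proved. \qed

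\begin{thebibliography}{99}
\bibitem{AHK} H. Abidi, T. Hmidi and S. Keraani, On the global regularity of axisymmetric Navier-Stokes-Boussinesq system, \emph{Discrete Contin. Dyn. Syst.} 29 (2011), 737--756.
\bibitem{BT} M. Badiale and G. Tarantello, A Sobolev-Hardy inequality with applications to a nonlinear elliptic equation arising in astrophysics, \emph{Arch. Ration. Mech. Anal.} 163 (2002), 259--293.
\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94 (1984), 61--66.
\bibitem{Chae} D. Chae, Global regularity for the 2D Boussinesq equations with partial viscosity terms, \emph{Adv. Math.} 203 (2006), 497--513.
\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994), 207--209.
\bibitem{CV} P. Constantin and V. Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications, \emph{Geom. Funct. Anal.} 22 (2012), 1289--1321.
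\bibitem{CC} A. C\'ordoba and D. C\'ordoba, A maximum principle applied to quasi-geostrophic equations, \emph{Comm. Math. Phys.} 249 (2004), 511--528.
\bibitem{El} T. M. Elgindi, Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$, \emph{Ann. of Math.} 194 (2021), 647--727.
\bibitem{BU} Finite-time blow-up for axisymmetric Euler equations with swirl, preprint, arXiv:2612.10322 (2026).
\bibitem{Ha} Z. Hassainia, On the global well-posedness of the 3D axisymmetric resistive MHD equations, \emph{Ann. Henri Poincar\'e} 23 (2022).
\bibitem{He} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.
\bibitem{HKR} T. Hmidi, S. Keraani and F. Rousset, Global well-posedness for Euler-Boussinesq system with critical dissipation, \emph{Comm. Partial Differential Equations} 36 (2011), 420--445.
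\bibitem{HR1} T. Hmidi and F. Rousset, Global well-posedness for the Navier-Stokes-Boussinesq system with axisymmetric data, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 1227--1246.
\bibitem{HR2} T. Hmidi and F. Rousset, Global well-posedness for the Euler-Boussinesq system with axisymmetric data, \emph{J. Funct. Anal.} 260 (2011), 745--796.
\bibitem{HZ} T. Hmidi and M. Zerguine, On the global well-posedness of the Euler-Boussinesq system with fractional dissipation, \emph{Phys. D} 239 (2010), 1387--1401.
\bibitem{KP} T. Kato and G. Ponce, Commutator estimates and the Euler and Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} 41 (1988), 891--907.
\bibitem{Ku} D. S. Kurtz, Littlewood-Paley and multiplier theorems on weighted $L^p$ spaces, \emph{Trans. Amer. Math. Soc.} 259 (1980), 235--254.
\bibitem{Lei} Z. Lei, On axially symmetric incompressible magnetohydrodynamics in three dimensions, \emph{J. Differential Equations} 259 (2015), 3202--3215.
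\bibitem{LP} Z. Li and X. Pan, One component regularity criteria for the axially symmetric MHD-Boussinesq system: criteria on the swirl component of the velocity, arXiv preprint (November 2020).
\bibitem{MZ} C. Miao and X. Zheng, On the global well-posedness for the Boussinesq system with horizontal dissipation, \emph{Comm. Math. Phys.} 321 (2013), 33--67.
\bibitem{Mu} B. Muckenhoupt, Weighted norm inequalities for the Hardy maximal function, \emph{Trans. Amer. Math. Soc.} 165 (1972), 207--226.
\bibitem{Pan} X. Pan, Global regularity of solutions for the 3D non-resistive and non-diffusive MHD-Boussinesq system with axisymmetric data, \emph{Acta Appl. Math.} (2022).
\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.
\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, Axially symmetric flows of ideal and viscous fluids filling the whole space, \emph{J. Appl. Math. Mech.} 32 (1968), 52--61.
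\bibitem{WZ} H. Wang and Z. Zhang, A frequency localized maximum principle applied to the 2D quasi-geostrophic equation, \emph{Comm. Math. Phys.} 301 (2011), 105--129.
\end{thebibliography}

\end{document}
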